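\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline H}
\newcommand{\Lb}{\overline L}
\newcommand{\mb}{\overline m}
\newcommand{\mt}{\widetilde m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Homogenization in dynamic environments]{Stochastic homogenization of general convex viscous Hamilton-Jacobi equations in dynamic environments}
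\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that degenerate viscous Hamilton-Jacobi equations homogenize in space-time stationary ergodic environments whenever the Hamiltonian is convex and superlinear in the gradient. Superlinearity cannot be weakened to coercivity.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

\subsection{Motivation and overview of the results}
The subject of this paper is the behavior, as $\ep\to0$, of the equation
\begin{equation}\label{e.hj}
u^\ep_t-\ep\tr\Big(A\big(\tfrac x\ep,\tfrac t\ep,\omega\big)D^2u^\ep\Big)+H\big(Du^\ep,\tfrac x\ep,\tfrac t\ep,\omega\big)=0,
\end{equation}
whose coefficients are stationary and ergodic under translations of space \emph{and} time. The matrix $A$ is nonnegative and may degenerate, and $H$ is convex and superlinear in its first argument. A model to keep in mind is
\begin{equation*}
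u^\ep_t-\ep\,a\big(\tfrac x\ep,\tfrac t\ep,\omega\big)^2\Delta u^\ep+|Du^\ep|^\gamma=V\big(\tfrac x\ep,\tfrac t\ep,\omega\big),\qquad\gamma>1,
\end{equation*}
with $a$ and $V$ bounded and Lipschitz. One expects $u^\ep$ to converge almost surely to the solution of a deterministic equation
\begin{equation}\label{e.eff}
u_t+\Hb(Du)=0.
\end{equation}

For coefficients which do not depend on time, this was established by Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT} when $A\equiv0$, and by Lions and Souganidis~\cite{LS1,LS2} and Kosygina, Rezakhanlou and Varadhan~\cite{KRV} in the viscous case; see~\cite{AS,AT2} for unbounded environments. For coefficients which oscillate in time we know of three general results, each for Hamiltonians with growth of power type. Schwab~\cite{Sch} treated $A\equiv0$. Kosygina and Varadhan~\cite{KV} treated the case that $A$ is a constant multiple of the identity. Jing, Souganidis and Tran~\cite{JST} allowed a general $A$, but required $H$ to grow like $|p|^\gamma$ with $\gamma>2$.

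The case of a variable diffusion matrix and $1<\gamma\le2$ has, to our knowledge, remained open. It contains the equation which governs the large deviations of a diffusion with random covariance, for which $\gamma=2$. The obstacle is a lack of regularity. Lipschitz estimates for time-independent coefficients start from a bound on $u^\ep_t$, obtained by comparing $u^\ep$ with its translates in time, and no such bound is available for~\eqref{e.hj}. The H\"older estimates of~\cite{CC,CS}, which replace them in~\cite{JST}, require $\gamma>2$.

Our main result, Theorem~\ref{t.hom}, resolves this problem. It states that~\eqref{e.hj} homogenizes, almost surely and locally uniformly, for every continuous convex Hamiltonian which lies between two superlinear functions of $|p|$, and every bounded continuous $A$ with a square root which is Lipschitz in $x$. The two superlinear functions need not be comparable, and we impose no modulus of continuity on $H$, no ellipticity and no mixing. A quenched large deviation principle for diffusions in dynamic random environments follows. These results are in Section~\ref{s.hom}.

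The missing regularity is supplied in Section~\ref{s.lip}. We build on an idea of Armstrong and Tran~\cite{AT}: if the two viscosity inequalities produced by doubling the variables are given \emph{unequal weights}, then the two Hamiltonians do not cancel, and coercivity turns what is left into a good term. In~\cite{AT} the weights are nearly equal. We observe that, near a point at which the solution is touched from below by a smooth function, their ratio may be taken as large as we please. This gives a Lipschitz bound at such points, and then a Harnack inequality at all points, with constants independent of $\ep$. In Section~\ref{s.metric} we use the latter to homogenize a space-time version of the metric problem of~\cite[Section~5]{AT}.

Neither structural hypothesis can be dropped. Without convexity, homogenization can fail even for time-independent coefficients~\cite{Z,FFZ}, and a recent example of Jin~\cite{J} shows that quasiconvexity is not enough in the viscous case. In Section~\ref{s.linear} we show that it can also fail for the convex, coercive Hamiltonian $a(x,t,\omega)|p|$, with or without viscosity.

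\subsection{Hypotheses on the environment}\label{ss.hyp}
We are given a probability space $(\Omega,\mathcal F,\Prob)$ and a jointly measurable, measure-preserving, ergodic action $(\tau_\zeta)_{\zeta\in\R^{d+1}}$ on it. The maps
\begin{equation*}
\sigma:\R^{d+1}\times\Omega\to\R^{d\times n}\qquad\text{and}\qquad H:\Rd\times\R^{d+1}\times\Omega\to\R
\end{equation*}
are measurable in $\omega$, continuous in the other variables, and stationary:
\begin{equation*}
\sigma(\xi+\zeta,\omega)=\sigma(\xi,\tau_\zeta\omega),\qquad H(p,\xi+\zeta,\omega)=H(p,\xi,\tau_\zeta\omega).
\end{equation*}
We set $A:=\sigma\sigma^t$, usually omit $\omega$, and use the Frobenius norm for matrices. We assume that there is a deterministic constant $\Lambda\geq 1$ such that
\begin{equation}\label{e.sigma}
|\sigma(x,t)|\le\Lambda\qquad\text{and}\qquad|\sigma(x,t)-\sigma(y,t)|\le\Lambda|x-y|.
\end{equation}
We assume that
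\begin{equation}\label{e.convex}
H(\cdot,x,t)\ \text{is convex for all}\ (x,t),
\end{equation}
and that there are deterministic constants $M_R\ge1$, nondecreasing in $R\ge0$, such that
\begin{align}
H(p,x,t)&\ge R|p|-M_R&&\text{for all}\ p\in\Rd,\label{e.super}\\
H(p,x,t)&\le M_R&&\text{for all}\ |p|\le R.\label{e.bdd}
\end{align}
These are the only hypotheses in Sections~\ref{s.intro}--\ref{s.hom}. Constants may depend on $d$, $\Lambda$ and $(M_R)_{R\ge0}$ without mention, and we always take $0<\ep\le1$.

\subsection{Preliminaries on maximal solutions}\label{ss.prelim}
We work with viscosity solutions, for which our reference is~\cite{CIL}. Subsolutions are real-valued and upper semicontinuous up to the boundary, and supersolutions are lower semicontinuous. A \emph{cylinder} is the product of an open ball of $\Rd$ and a bounded open interval. A function has \emph{linear growth} if it is $O(1+|x|)$ on bounded time intervals.

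Our hypotheses do not include the usual conditions for uniqueness, so we must say which solution of~\eqref{e.hj} is meant. As in~\cite{AT}, we take the largest one. We construct it by truncating $H$. For $k\in\N$, set
\begin{equation*}
L(v,x,t):=\sup_{p\in\Rd}\big(p\cdot v-H(p,x,t)\big),\qquad H_k(p,x,t):=\max_{|v|\le k}\big(p\cdot v-L(v,x,t)\big).
\end{equation*}
By~\eqref{e.super} and~\eqref{e.bdd}, we have $-M_0\le L(v,\cdot)\le M_{|v|}$, and for bounded $v$ the supremum may be restricted to a bounded set of $p$. Thus $L$ is continuous. The function $H_k$ is convex and $k$-Lipschitz in $p$, and
\begin{equation}\label{e.Hk}
R|p|-M_R\le H_k\le H_{k+1}\le H\qquad\text{if}\ 0\le R\le k.
\end{equation}
The subgradients of $H(\cdot,x,t)$ on $\overline B_R$ have norm at most $2M_{R+1}$, so $H_k=H$ for $|p|\le R$ once $k\ge2M_{R+1}$. We write $\eqref{e.hj}_k$ for the equation~\eqref{e.hj} with $H_k$ in place of $H$, and put $H_\infty:=H$.

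For $k<\infty$ the classical theory applies to $\eqref{e.hj}_k$. On bounded sets of $(x,t)$, the function $H_k$ has a modulus of continuity in $(x,t)$ which is independent of $p$, so the comparison principle holds in cylinders~\cite[Theorem~8.2]{CIL}. It extends to functions of linear growth on $\Rd\times[t_0,\infty)$, because subtracting $\eta e^{(2\Lambda^2+k)t}(1+|x|^2)$, with $\eta>0$, preserves subsolutions.

Let $g$ be $\ell$-Lipschitz and let $g_\ep$ be its mollification at scale $\ep$. For a constant $C_\ell$ independent of $k$ and $\ep$, the functions $g_\ep\pm(\ell\ep+C_\ell(t-t_0))$ are a supersolution and a subsolution of $\eqref{e.hj}_k$. Mollifying at smaller scales gives barriers at the initial time. Perron's method therefore yields a unique continuous solution $u_k^\ep$ of linear growth with $u_k^\ep(\cdot,t_0)=g$, and, after increasing $C_\ell$,
\begin{equation}\label{e.apriori}
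|u_k^\ep(x,t)-g(x)|\le C_\ell(\ep+t-t_0).
\end{equation}
The map $g\mapsto u_k^\ep$ is nonexpansive for the uniform distance, and so it extends to uniformly continuous $g$. By stability and uniqueness, $u_k^\ep$ depends continuously on the coefficients for the topology of locally uniform convergence, and hence is measurable in $\omega$. By~\eqref{e.Hk} and comparison, it is nonincreasing in $k$.

\begin{definition}[Maximal solution]\label{d.max}
The \emph{maximal solution} of~\eqref{e.hj} with uniformly continuous datum $g$ at time $t_0$ is the function $u^\ep:=\inf_{k\in\N}u_k^\ep$ on $\Rd\times[t_0,\infty)$.
\end{definition}

It inherits~\eqref{e.apriori} and the nonexpansive dependence on $g$. The next lemma justifies the name. Its last part, with its proof, is the parabolic form of~\cite[Lemma~2.4]{AT}.

\begin{lem}\label{l.basic}
Let $u^\ep$ be as in Definition~\ref{d.max}.
\begin{enumerate}
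\item[(i)] $u^\ep$ is a subsolution of~\eqref{e.hj}, and its lower semicontinuous envelope is a supersolution.
\item[(ii)] If $w$ is a subsolution of~\eqref{e.hj} for $t>t_0$, has linear growth and satisfies $w(\cdot,t_0)\le g$, then $w\le u^\ep$. If $w$ is a subsolution in a cylinder $Q\subseteq\Rd\times(t_0,\infty)$ and $w\le u^\ep$ on $\partial Q$, then $w\le u^\ep$ in $Q$.
\item[(iii)] A convex combination of subsolutions of~\eqref{e.hj} is a subsolution.
\end{enumerate}
\end{lem}

\begin{proof}
The half-relaxed limits of $u_k^\ep$ as $k\to\infty$ are $u^\ep$ and its lower envelope, and $H_k\to H$ locally uniformly. This gives (i). In (ii), $w$ is a subsolution of $\eqref{e.hj}_k$ and $u^\ep\le u_k^\ep$, so comparison gives $w\le u_k^\ep$ for every $k$.

For (iii), let $w_1,w_2$ be subsolutions and $0<\lambda<1$. If the claim fails, there is a smooth $\psi$ such that $\lambda w_1+(1-\lambda)w_2-\psi$ has a strict local maximum, equal to zero, at a point near which $\psi$ is a strict supersolution of~\eqref{e.hj}. Then $\psi$ is a strict supersolution of $\eqref{e.hj}_k$, for some $k$, in a small cylinder $Q$ centered at this point. Let $z:=(\psi-\lambda w_1)/(1-\lambda)$. If a smooth $\phi$ touches $z$ from below, then $\phi_1:=(\psi-(1-\lambda)\phi)/\lambda$ touches $w_1$ from above. Since $\psi=\lambda\phi_1+(1-\lambda)\phi$ and $H_k$ is convex, it follows that $z$ is a supersolution of $\eqref{e.hj}_k$ in $Q$. But $z-w_2$ has a positive lower bound on $\partial Q$ and vanishes at the center, which contradicts comparison.
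\end{proof}

\begin{remark}
Whenever the Cauchy problem for~\eqref{e.hj} has a comparison principle, $u^\ep$ is continuous and is its only solution. This is so, in the class of bounded functions, under the customary conditions
\begin{equation*}
C^{-1}|p|^\gamma-C\le H\le C(1+|p|^\gamma),\qquad|H(p,x,t)-H(p,y,t)|\le C(1+|p|^\gamma)|x-y|,
\end{equation*}
for any $\gamma>1$. See~\cite[Theorem~2.3]{AT}, whose proof evaluates both inequalities at the same time and is thus unaffected by the dependence on $t$. We make no use of this fact.
\end{remark}

\section{Lipschitz and Harnack estimates}\label{s.lip}

The results of this section are deterministic.

\subsection{A Lipschitz estimate at contact points}
We first show that a solution which is touched from below by a smooth function lies, at the time of contact, below a cone whose slope does not depend on $\ep$. The proof uses only~\eqref{e.sigma} and the upper and lower bounds on the Hamiltonian. Convexity plays no role in it.

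\begin{thm}\label{t.lip}
For every $\Gamma\ge1$ there exists $N\ge1$ with the following property. Let $N\le k\le\infty$, let $Q$ be a cylinder and let $u\in C(\overline Q)$ be a solution of $\eqref{e.hj}_k$ in $Q$. Let $\varphi$ be smooth, with $|\varphi_t|,|D\varphi|,|D^2\varphi|\le\Gamma$ in $\overline Q$. Assume that $w:=u-\varphi$ satisfies
\begin{equation}\label{e.contact}
0\le w\le\Gamma\quad\text{in}\ \overline Q\qquad\text{and}\qquad w\ge\Gamma^{-1}\quad\text{in}\ \big\{\xi\in\overline Q:\dist(\xi,\partial Q)\le\Gamma^{-1}\big\}.
\end{equation}
Then, for all $(x,t),(y,t)\in\overline Q$,
\begin{equation}\label{e.lip}
w(x,t)\le Nw(y,t)+N|x-y|.
\end{equation}
\end{thm}

Like the Lipschitz estimate in~\cite[Theorem~3.1]{AT}, which is a form of the weak Bernstein method of Barles~\cite{B}, the proof doubles the variables with a conical test function and weights the two inequalities differently. In the parabolic version~\cite[Proposition~3.5]{AT}, the weight multiplies one of the equations. This leaves behind a multiple of $u_t$, and a lower bound on $u_t$ has to be assumed. Here the weight multiplies the function, as it does in the comparison argument of~\cite[Section~2]{AT}, so the time derivatives cancel. A large weight is harmless on the diagonal because $w\ge0$. It also does the work of a cutoff function. Most importantly, it makes the gradient at $y$ bounded while the gradient at $x$ is large, so that we never need to compare $H(p,x,t)$ with $H(p,y,t)$.

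\begin{proof}[{\bf Proof of Theorem~\ref{t.lip}}]
Define
\begin{equation*}
\Gamma_1:=(1+\Lambda^2)\Gamma,\qquad\Gamma_2:=M_{\Gamma+1}+\Gamma_1,\qquad R:=\Gamma_2+2\Lambda^2+1,
\end{equation*}
and fix
\begin{equation}\label{e.N}
N>\max\big\{\Gamma^2,\ R\Gamma+M_R+\Gamma_1\big\}.
\end{equation}
Suppose that the maximum of
\begin{equation*}
w(x,t)-Nw(y,t)-N|x-y|
\end{equation*}
over $(x,t),(y,t)\in\overline Q$ is positive, and let $(x,y,t)$ be a point at which it is attained.

\emph{Step 1.} We locate the maximum. Since $w\ge0$ and $N\ge1$, we have $x\ne y$. Since $w\le\Gamma$ and $N>\Gamma^2$, both $w(y,t)$ and $|x-y|$ are less than $\Gamma^{-1}$. By~\eqref{e.contact}, the distance from $(y,t)$ to $\partial Q$ exceeds $\Gamma^{-1}$. Hence both $(y,t)$ and $(x,t)$ belong to $Q$.

\emph{Step 2.} We write the viscosity inequalities. Denote $\sigma^\ep:=\sigma(\cdot/\ep)$ and $A^\ep:=A(\cdot/\ep)$. The function $w$ solves
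\begin{equation*}
w_t-\ep\tr(A^\ep D^2w)+G(Dw,\xi)=0\quad\text{in}\ Q,
\end{equation*}
where
\begin{equation*}
G(p,\xi):=H_k\big(p+D\varphi(\xi),\xi/\ep\big)+\varphi_t(\xi)-\ep\tr\big(A^\ep(\xi)D^2\varphi(\xi)\big).
\end{equation*}
Let $e:=(x-y)/|x-y|$ and $Z:=I_d-e\otimes e$. We apply~\cite[Theorem~8.3]{CIL} to $w$ and $-Nw$. For each $\eta>0$ we obtain $\beta\in\R$ and symmetric matrices $X,Y$ such that
\begin{equation}\label{e.matrix}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le J+\eta J^2,\qquad J:=\frac N{|x-y|}\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},
\end{equation}
and
\begin{equation}\label{e.two}
\beta-\ep\tr\big(A^\ep(x,t)X\big)+G(Ne,x,t)\le0\le\beta-\ep\tr\big(A^\ep(y,t)Y\big)+NG(e,y,t).
\end{equation}

\emph{Step 3.} We bound the second-order terms. Let $\Sigma$ be the $2d\times n$ matrix with upper block $\sigma^\ep(x,t)$ and lower block $\sigma^\ep(y,t)$. Multiplying~\eqref{e.matrix} by $\Sigma\Sigma^t$, taking traces and using $0\le Z\le I_d$, we get
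\begin{equation*}
\tr\big(A^\ep(x,t)X-A^\ep(y,t)Y\big)\le\frac N{|x-y|}\,|\sigma^\ep(x,t)-\sigma^\ep(y,t)|^2+\eta\tr(J^2\Sigma\Sigma^t).
\end{equation*}
Using each of the two bounds in~\eqref{e.sigma} once,
\begin{equation*}
|\sigma^\ep(x,t)-\sigma^\ep(y,t)|^2\le2\Lambda\cdot\frac{\Lambda|x-y|}\ep.
\end{equation*}
We insert these into~\eqref{e.two} and let $\eta\to0$. The factors of $\ep$ cancel, and we find
\begin{equation}\label{e.diffG}
G(Ne,x,t)-NG(e,y,t)\le2\Lambda^2N.
\end{equation}

\emph{Step 4.} We use superlinearity. As $k\ge N\ge R$, the bounds~\eqref{e.super}--\eqref{e.Hk} give
\begin{equation*}
G(Ne,x,t)\ge R(N-\Gamma)-M_R-\Gamma_1\qquad\text{and}\qquad G(e,y,t)\le\Gamma_2.
\end{equation*}
Therefore~\eqref{e.diffG} implies
\begin{equation*}
N=(R-\Gamma_2-2\Lambda^2)N\le R\Gamma+M_R+\Gamma_1,
\end{equation*}
contrary to~\eqref{e.N}.
\end{proof}

\subsection{A Harnack inequality}
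By sliding a paraboloid, we can find near any point a contact point at which the solution is no larger. Theorem~\ref{t.lip} thus has a consequence which holds everywhere: a low value of $u^\ep$ at a single point forces low values throughout a space-time cone. We denote
\begin{equation*}
C_0:=\Lambda^2+M_1.
\end{equation*}

\begin{prop}\label{p.harnack}
For all $\ell,T\ge1$ and $0<\delta<1$ there exists $C=C(\ell,T,\delta)$ such that the following holds. Let $u^\ep$ be a maximal solution of~\eqref{e.hj} with an $\ell$-Lipschitz datum at time $t_0$. If $\delta\le s-t_0\le T$ and $t-s\ge|x-y|+\delta$, then
\begin{equation}\label{e.harnack}
u^\ep(x,t)\le u^\ep(y,s)+C_0(t-s+\delta)+C\ep.
\end{equation}
\end{prop}

We need a barrier which moves a cone at a cost per unit time that is independent of its slope.

\begin{lem}\label{l.cone}
Let $K>0$, $v\in\Rd$ and $|v|\le k\le\infty$. Let $w$ be a subsolution of $\eqref{e.hj}_k$ for $t>s$ which has linear growth and satisfies $w(\cdot,s)\le K|\cdot-y|$. Then, for $x\in\Rd$ and $t\ge s$,
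\begin{equation*}
w(x,t)\le K|x-y-(t-s)v|+\ep K^2+(\Lambda^2+M_{|v|})(t-s).
\end{equation*}
\end{lem}

\begin{proof}
By~\eqref{e.Hk} we may assume that $k<\infty$. The function
\begin{equation*}
\psi(x,t):=K\big(\ep^2K^2+|x-y-(t-s)v|^2\big)^{1/2}+(\Lambda^2+M_{|v|})(t-s)
\end{equation*}
satisfies $\ep D^2\psi\le I_d$ and $\psi_t\ge\Lambda^2+M_{|v|}-|v||D\psi|$. Since $\tr A\le\Lambda^2$, it is a supersolution of $\eqref{e.hj}_k$, by~\eqref{e.Hk} with $R=|v|$. Comparison gives $w\le\psi$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{p.harnack}}]
It is enough to prove~\eqref{e.harnack} for the continuous function $u:=u_k^\ep$, for all large $k$. The constants $\Gamma_0$, $\Gamma$, $N$ and $K$ below depend only on $(\ell,T,\delta)$.

\emph{Step 1.} We find a contact point. Let $Q:=B_\delta(y)\times(s-\delta,s+\delta)$. By~\eqref{e.apriori}, the oscillation of $u$ on $\overline Q$ is at most a constant $\Gamma_0$. Set
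\begin{equation*}
P(\xi):=16(\Gamma_0+1)\delta^{-2}|\xi-(y,s)|^2\qquad\text{and}\qquad w:=u+P-\min_{\overline Q}\,(u+P).
\end{equation*}
The minimum is at most $u(y,s)$. Hence $w\ge P-\Gamma_0$, and so $w(\xi)\ge1$ if $|\xi-(y,s)|\ge\delta/4$. A zero $(y',s')$ of $w$ therefore satisfies
\begin{equation}\label{e.near}
|y'-y|<\frac\delta4,\qquad|s'-s|<\frac\delta4\qquad\text{and}\qquad u(y',s')\le u(y,s).
\end{equation}

\emph{Step 2.} We place a cone above $u(\cdot,s')$. The hypotheses of Theorem~\ref{t.lip} hold for $\varphi:=\min_{\overline Q}(u+P)-P$ and a suitable $\Gamma\ge2/\delta$. For $k\ge N$ and $z\in\overline B_\delta(y)$ we obtain $w(z,s')\le N|z-y'|$, and thus
\begin{equation*}
u(z,s')\le u(y',s')+(N+\Gamma)|z-y'|.
\end{equation*}
If $z\notin\overline B_\delta(y)$, then $|z-y'|\ge\delta/2$, while~\eqref{e.apriori} gives
\begin{equation*}
u(z,s')-u(y',s')\le\ell|z-y'|+2C_\ell(T+2).
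\end{equation*}
Consequently there is $K$ such that $u(\cdot,s')\le u(y',s')+K|\cdot-y'|$ in $\Rd$.

\emph{Step 3.} We move the cone. By~\eqref{e.near} and the assumption on $(x,t)$, we have $|x-y'|<t-s'$. Lemma~\ref{l.cone} with $v=(x-y')/(t-s')$ yields
\begin{equation*}
u(x,t)\le u(y',s')+\ep K^2+C_0(t-s').
\end{equation*}
Together with~\eqref{e.near}, this is~\eqref{e.harnack}.
\end{proof}

\section{The space-time metric problem}\label{s.metric}

Fix $K\in\N$. Throughout this section we write $\xi=(x,t)$ and $\zeta=(y,s)$, and similarly with primes and indices. Let $m^\ep(\cdot\,;\zeta)$ be the maximal solution of~\eqref{e.hj} with datum $K|\cdot-y|$ at time $s$. For $t\ge s$, set
\begin{equation}\label{e.mt}
\mt^\ep(\xi;\zeta):=\sup_{z\in\Rd}\big(m^\ep(z,t;\zeta)-K|z-x|\big).
\end{equation}
These quantities correspond to the maximal subsolution and its supremum over a unit ball in~\cite[Section~5]{AT}. We use cones in place of balls because, when $H$ is barely superlinear, there may be no barrier which blows up on the boundary of a ball.

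The ergodic theorems apply to $\mt^\ep$, but the subsolution we need later is $m^\ep$. A supremum such as~\eqref{e.mt} does not detect deep, narrow wells in the graph of $m^\ep$. Proposition~\ref{p.harnack} excludes them, and this gives the second part of the following theorem.

\begin{thm}\label{t.metric}
There is a convex function $\Lb_K:\Rd\to\R$ which satisfies, for $v\in\Rd$ and $|p|\le K$,
\begin{equation}\label{e.Lbounds}
p\cdot v-M_{|p|}\le\Lb_K(v)\le\min\big\{\Lambda^2+M_{|v|},\ K|v|+C_K\big\},
\end{equation}
and an event $\Omega_K$ of full probability on which the following hold, with $\mb(x,t):=t\Lb_K(x/t)$.
\begin{enumerate}
\item[(i)] As $\ep\to0$, $\mt^\ep(\xi;\zeta)\to\mb(\xi-\zeta)$ locally uniformly in $\{(\xi,\zeta):t>s\}$.
\item[(ii)] If $R>0$ and $\Lambda^2+2M_{R+1}<K$, then for every $\zeta\in\R^{d+1}$ we have $m^\ep(\cdot\,;\zeta)\to\mb(\cdot-\zeta)$ locally uniformly in the cone $\{\xi:|x-y|<R(t-s)\}$.
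\end{enumerate}
\end{thm}

We begin with the deterministic properties of $\mt^\ep$.

\begin{lem}\label{l.subadd}
For $s\le t$, $v\in\Rd$ and $|p|\le K$,
\begin{gather}
p\cdot(x-y)-M_{|p|}(t-s)\le m^\ep(\xi;\zeta)\le\mt^\ep(\xi;\zeta)\le K|x-y|+C_K(\ep+t-s),\label{e.mbounds}\\
\mt^\ep\big(y+(t-s)v,t;\zeta\big)\le\ep K^2+(\Lambda^2+M_{|v|})(t-s).\label{e.mupper}
\end{gather}
If $s\le t'\le t$, then
\begin{equation}\label{e.subadd}
\mt^\ep(\xi;\zeta)\le\mt^\ep(\xi;\xi')+\mt^\ep(\xi';\zeta).
\end{equation}
If $s'\le s\le t\le t'$, then, with $C$ depending on $K$,
\begin{equation}\label{e.nested}
\mt^\ep(\xi';\zeta')\le\mt^\ep(\xi;\zeta)+C\big(\ep+|\xi-\xi'|+|\zeta-\zeta'|\big).
\end{equation}
\end{lem}

\begin{proof}
The left side of~\eqref{e.mbounds} is a subsolution which lies below the datum, so the first inequality follows from Lemma~\ref{l.basic}(ii). The second is obvious and the third follows from~\eqref{e.apriori}. Lemma~\ref{l.cone} gives~\eqref{e.mupper}. Next, by~\eqref{e.mt},
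\begin{equation*}
m^\ep(\cdot,t';\zeta)-\mt^\ep(\xi';\zeta)\le K|\cdot-x'|.
\end{equation*}
Lemma~\ref{l.basic}(ii) then gives $m^\ep(z,t;\zeta)-\mt^\ep(\xi';\zeta)\le m^\ep(z,t;\xi')$ for every $z$. Subtracting $K|z-x|$ and taking the supremum, we get~\eqref{e.subadd}. Finally,~\eqref{e.nested} follows from two applications of~\eqref{e.subadd} and the upper bound in~\eqref{e.mbounds}.
\end{proof}

The proof of part (i) combines the subadditive ergodic theorem with Egorov's theorem in a way which is standard in the subject (see for instance~\cite{AS,AT2}). We give the details because~\eqref{e.nested} is only a one-sided substitute for the usual continuity estimate.

\begin{proof}[{\bf Proof of Theorem~\ref{t.metric}}]
Write $\mt:=\mt^1$. Uniqueness for the truncated equations gives
\begin{equation*}
\mt^\ep(\xi;\zeta)=\ep\,\mt(\xi/\ep;\zeta/\ep)\qquad\text{and}\qquad\mt(\xi+\zeta';\zeta+\zeta',\omega)=\mt(\xi;\zeta,\tau_{\zeta'}\omega).
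\end{equation*}
These quantities are measurable in $\omega$, since the maximum over a closed ball commutes with the decreasing limit of continuous functions in Definition~\ref{d.max}.

\emph{Step 1.} We identify the limit along a ray. Fix $\xi$ with $t>0$. By~\eqref{e.mbounds} and~\eqref{e.subadd}, Kingman's theorem~\cite{K} applies to the array $\mt(j\xi;i\xi)$, $0\le i<j$. Thus $j^{-1}\mt(j\xi;0)$ converges almost surely to a bounded, $\tau_\xi$-invariant random variable $\mb(\xi,\omega)$. For real $\lambda\ge1$,~\eqref{e.nested} gives
\begin{equation}\label{e.real}
\mt(\lceil\lambda\rceil\xi;0)-C(1+|\xi|)\le\mt(\lambda\xi;0)\le\mt(\lfloor\lambda\rfloor\xi;0)+C(1+|\xi|),
\end{equation}
so the convergence also holds as $\lambda\to\infty$ through the reals.

Given $\zeta\in\R^{d+1}$, choose $j\in\N$ with $jt\ge|s|$. For $\lambda>2j$,~\eqref{e.nested} gives
\begin{equation*}
\mt(\zeta+\lambda\xi;\zeta)\le\mt\big((\lambda-j)\xi;j\xi\big)+C\big(1+2|\zeta|+2j|\xi|\big).
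\end{equation*}
Hence $\mb(\xi,\tau_\zeta\omega)\le\mb(\xi,\tau_{j\xi}\omega)=\mb(\xi,\omega)$ almost surely. The two sides have the same law, so they are almost surely equal. By ergodicity, $\mb(\xi,\cdot)$ is almost surely a constant $\mb(\xi)$.

The function $\mb$ is positively homogeneous on $\{t>0\}$. Taking expectations in~\eqref{e.subadd} shows that it is subadditive. It is therefore convex and continuous. We set $\Lb_K:=\mb(\cdot,1)$, and~\eqref{e.Lbounds} follows from~\eqref{e.mbounds} and~\eqref{e.mupper}.

\emph{Step 2.} We find good base points in every ball. Let $\theta\in\mathbb Q^{d+1}$ have positive time component, and let $B\subseteq\R^{d+1}$ be a ball with rational center and radius. Choose a ball $B'\supseteq B$ centered at the origin. By Egorov's theorem and~\eqref{e.real}, there is an event $E$ with $\Prob[E]>1-|B|/|B'|$ on which $\lambda^{-1}\mt(\lambda\theta;0)\to\mb(\theta)$ uniformly. By Wiener's ergodic theorem, almost surely,
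\begin{equation*}
\lim_{\ep\to0}\frac{\big|\{\zeta\in B':\tau_{\zeta/\ep}\omega\in E\}\big|}{|B'|}=\Prob[E].
\end{equation*}
For small $\ep$, the set in the numerator must then meet $B$. Thus, almost surely, there are points $\zeta^\ep\in B$ such that
\begin{equation}\label{e.good}
\lim_{\ep\to0}\mt^\ep(\zeta^\ep+\theta;\zeta^\ep)=\mb(\theta).
\end{equation}
Let $\Omega_K$ be an event of full probability on which this holds for each of the countably many pairs $(\theta,B)$, and fix $\omega\in\Omega_K$.

\emph{Step 3.} We prove (i). Let $\ep_i\to0$, $\xi_i\to\xi$ and $\zeta_i\to\zeta$, with $t>s$. Let $0<\rho<(t-s)/4$ and $e_0:=(0,1)\in\Rd\times\R$. Choose a pair $(\theta,B)$ with
\begin{equation*}
B\subseteq B_{\rho/4}(\zeta+\rho e_0)\qquad\text{and}\qquad|\theta-(\xi-\zeta-2\rho e_0)|<\rho/4.
\end{equation*}
For large $i$, the time interval from $\zeta^{\ep_i}$ to $\zeta^{\ep_i}+\theta$ is contained in $[s_i,t_i]$. By~\eqref{e.nested} and~\eqref{e.good},
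\begin{equation*}
\limsup_{i\to\infty}\mt^{\ep_i}(\xi_i;\zeta_i)\le\mb(\theta)+C\rho.
\end{equation*}
If we choose $(\theta,B)$ in the same way with $-e_0$ in place of $e_0$, then that time interval contains $[s_i,t_i]$, and we obtain
\begin{equation*}
\liminf_{i\to\infty}\mt^{\ep_i}(\xi_i;\zeta_i)\ge\mb(\theta)-C\rho.
\end{equation*}
In both cases $\theta\to\xi-\zeta$ as $\rho\to0$. Since $\mb$ is continuous, (i) follows.

\emph{Step 4.} We show that, inside the cone in (ii), the supremum in~\eqref{e.mt} is nearly attained close to $x$. By~\eqref{e.Lbounds}, $-M_0\le\Lb_K\le\Lambda^2+M_{R+1}$ on $\overline B_{R+1}$. By convexity, the Lipschitz constant of $\Lb_K$ on $B_R$ is at most
\begin{equation*}
K':=\Lambda^2+2M_{R+1}<K.
\end{equation*}
So $\mb(\cdot-\zeta)$ is $K'$-Lipschitz in the space variable within the cone.

Let $(x,t')$ be a point of the cone and $\ep_i\to0$. Select $z_i\in\Rd$ with
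\begin{equation}\label{e.zi}
m^{\ep_i}(z_i,t';\zeta)\ge\mt^{\ep_i}(x,t';\zeta)+K|z_i-x|-\ep_i.
\end{equation}
Let $\rho>0$ be so small that $\overline B_\rho(x)\times\{t'\}$ lies in the cone. If $|z_i-x|\ge\rho$, let $z_i'$ be the point of the segment $[x,z_i]$ at distance $\rho$ from $x$. Then
\begin{equation*}
\mt^{\ep_i}(z_i',t';\zeta)\ge m^{\ep_i}(z_i,t';\zeta)-K\big(|z_i-x|-\rho\big)\ge\mt^{\ep_i}(x,t';\zeta)+K\rho-\ep_i.
\end{equation*}
By (i) and $K'<K$, this is possible for only finitely many $i$. Hence $z_i\to x$.

\emph{Step 5.} We prove (ii). Let $\ep_i\to0$ and let $\xi_i\to\xi$, a point of the cone. Since $m^\ep\le\mt^\ep$, part (i) gives $\limsup_im^{\ep_i}(\xi_i;\zeta)\le\mb(\xi-\zeta)$.

For the reverse inequality, let $0<\delta<\min\{1,t-s\}$ and $t':=t+2\delta$. Then $(x,t')$ is in the cone, and we take $z_i$ as in Step~4. For large $i$ we have $t_i-s\ge\delta$ and $t'-t_i\ge|z_i-x_i|+\delta$. Proposition~\ref{p.harnack} gives
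\begin{equation*}
m^{\ep_i}(z_i,t';\zeta)\le m^{\ep_i}(\xi_i;\zeta)+C_0(t'-t_i+\delta)+C\ep_i,
\end{equation*}
with $C$ independent of $i$. Using~\eqref{e.zi} and (i), we deduce that
\begin{equation*}
\liminf_{i\to\infty}m^{\ep_i}(\xi_i;\zeta)\ge\mb(x-y,t+2\delta-s)-3C_0\delta.
\end{equation*}
As $C_0$ does not depend on $\delta$, we conclude by letting $\delta\to0$.
\end{proof}

\section{Homogenization}\label{s.hom}

\subsection{The homogenization theorem}
We can now prove the main result of the paper.

\begin{thm}\label{t.hom}
Under the hypotheses of Section~\ref{ss.hyp}, there exist a deterministic convex function $\Hb:\Rd\to\R$, satisfying the bounds~\eqref{e.super} and~\eqref{e.bdd}, and an event $\Omega_0$ of full probability with the following property. For every $\omega\in\Omega_0$, $t_0\in\R$ and uniformly continuous $g:\Rd\to\R$, the maximal solution $u^\ep$ of~\eqref{e.hj} with datum $g$ at time $t_0$ converges as $\ep\to0$, locally uniformly in $\Rd\times[t_0,\infty)$, to the solution of~\eqref{e.eff} with the same datum. That is, the limit is
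\begin{equation}\label{e.hopflax}
u(x,t)=\inf_{y\in\Rd}\Big(g(y)+(t-t_0)\,\Lb\Big(\frac{x-y}{t-t_0}\Big)\Big)\qquad\text{for}\ t>t_0,
\end{equation}
where $\Lb$ is the Legendre transform of $\Hb$.
\end{thm}

We set $\Omega_0:=\bigcap_{K\ge1}\Omega_K$ and fix $\omega\in\Omega_0$. Let
\begin{equation*}
\Hb_K(p):=\sup_{v\in\Rd}\big(p\cdot v-\Lb_K(v)\big).
\end{equation*}
By~\eqref{e.Lbounds}, $\Hb_K=+\infty$ outside $\overline B_K$, and
\begin{equation}\label{e.HKbounds}
-\Lambda^2-M_0\le\Hb_K(p)\le M_{|p|}\qquad\text{for}\ |p|\le K.
\end{equation}
We will see that $\Hb_K(p)$ is independent of $K$ when $K$ is large compared to $|p|$. Given $\ell\ge1$, we choose $R$ and $K\in\N$ so that
\begin{equation}\label{e.RK}
R:=\Lambda^2+2M_{\ell+2}+1\qquad\text{and}\qquad K>\max\big\{\ell+2,\ \Lambda^2+2M_{R+1}\big\}.
\end{equation}
Convexity and~\eqref{e.HKbounds} then give
\begin{equation}\label{e.subgrad}
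\emptyset\ne\partial\Hb_K(p)\subseteq B_R\qquad\text{for}\ |p|\le\ell+1.
\end{equation}

The next lemma extracts almost affine subsolutions from the metric problem. Treating the gradients of $\Lb_K$ first and the remaining slopes by convexity is a device from the time-independent theory; compare~\cite{LS2,AT2}.

\begin{lem}\label{l.planes}
Assume~\eqref{e.RK} and let $|p|\le\ell+1$. For every cylinder $Q\subseteq\R^{d+1}$, every $\eta>0$ and all sufficiently small $\ep$, there is a subsolution $w^\ep$ of~\eqref{e.hj} in $Q$ such that
\begin{equation*}
\big|w^\ep(x,t)-p\cdot x+\Hb_K(p)\,t\big|\le\eta\qquad\text{on}\ \overline Q.
\end{equation*}
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of $(q,c)\in\Rd\times\R$ such that the function $q\cdot x-ct$ can be approximated in this sense, for every $Q$ and $\eta$. The set $\mathcal A$ is closed, and it is convex by Lemma~\ref{l.basic}(iii).

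Suppose that $\Lb_K$ is differentiable at $v\in B_R$, with gradient $q$. Then $\mb$ is differentiable at $(v,1)$. By homogeneity, uniformly on $\overline Q$,
\begin{equation*}
\lim_{\lambda\to\infty}\big(\mb(x+\lambda v,t+\lambda)-\lambda\Lb_K(v)\big)=q\cdot x-\big(q\cdot v-\Lb_K(v)\big)t.
\end{equation*}
For large $\lambda$, the set $\overline Q$ lies in the cone $\{|x+\lambda v|<R(t+\lambda)\}$. Applying Theorem~\ref{t.metric}(ii) to the subsolutions $m^\ep(\cdot\,;-\lambda v,-\lambda)-\lambda\Lb_K(v)$, we find that
\begin{equation}\label{e.inA}
\big(q,\ q\cdot v-\Lb_K(v)\big)\in\mathcal A.
\end{equation}

Now let $v\in B_R$ be arbitrary. Since $\Lb_K$ is finite and convex, $\partial\Lb_K(v)$ is the closed convex hull of the limits of $D\Lb_K(v_j)$ along sequences of differentiability points $v_j\to v$ \cite[Theorem~25.6]{R}. The left side of~\eqref{e.inA} is continuous in $(q,v)$ and affine in $q$. Hence~\eqref{e.inA} holds for every $q\in\partial\Lb_K(v)$.

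Finally, by~\eqref{e.subgrad} we may take $v\in\partial\Hb_K(p)$. Then $p\in\partial\Lb_K(v)$ and $p\cdot v-\Lb_K(v)=\Hb_K(p)$, so that $(p,\Hb_K(p))\in\mathcal A$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.hom}}]
Until the last step we assume that $g$ is $\ell$-Lipschitz, and we take $R$ and $K$ as in~\eqref{e.RK}. Define
\begin{equation*}
u^+(\xi):=\limsup_{\ep\to0,\ \xi'\to\xi}u^\ep(\xi')\qquad\text{and}\qquad u^-(\xi):=\liminf_{\ep\to0,\ \xi'\to\xi}u^\ep(\xi').
\end{equation*}
By~\eqref{e.apriori}, we have $|u^\pm(x,t)-g(x)|\le C_\ell(t-t_0)$.

\emph{Step 1.} We introduce the candidate limit and prove the upper bound. By convex duality,
\begin{equation*}
\mb(x,t)=\sup_{|p|\le K}\big(p\cdot x-t\Hb_K(p)\big).
\end{equation*}
In view of~\eqref{e.HKbounds}, $\mb$ is Lipschitz and extends to $t=0$ by $\mb(x,0)=K|x|$. Set
\begin{equation*}
U(x,t):=\inf_{y\in\Rd}\big(g(y)+\mb(x-y,t-t_0)\big).
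\end{equation*}
The function $U$ is Lipschitz in $(x,t)$, is $\ell$-Lipschitz in $x$, and equals $g$ at time $t_0$. Since $\mb$ is subadditive,
\begin{equation}\label{e.Usub}
U(x+hv,t+h)\le U(x,t)+h\Lb_K(v)\qquad\text{for all}\ h>0\ \text{and}\ v\in\Rd.
\end{equation}
Let $U_\rho$ be the mollification of $U(\cdot,\cdot+\rho)$ at scale $\rho>0$. It also satisfies~\eqref{e.Usub}, and therefore, for $t\ge t_0$,
\begin{equation}\label{e.Urho}
\partial_tU_\rho+\Hb_K(DU_\rho)\le0,\qquad|DU_\rho|\le\ell,\qquad|U_\rho-U|\le C\rho.
\end{equation}

For each $y$ we have $g\le g(y)+K|\cdot-y|$, and so $u^\ep\le g(y)+\mt^\ep(\cdot\,;y,t_0)$ by Lemma~\ref{l.basic}(ii). Theorem~\ref{t.metric}(i) now gives $u^+\le U$.

\emph{Step 2.} We show that, if $\varphi$ is smooth and $u^--\varphi$ has a local minimum at a point $\xi_1$ with $t_1>t_0$ and $|D\varphi(\xi_1)|\le\ell+1$, then
\begin{equation}\label{e.supersol}
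\varphi_t(\xi_1)+\Hb_K(D\varphi(\xi_1))\ge0.
\end{equation}
To lighten the notation, we write the argument for $\xi_1=0$ and $u^-(0)=\varphi(0)=0$. Nothing depends on this, as the cylinder in Lemma~\ref{l.planes} is arbitrary. Put $p:=D\varphi(0)$ and $c:=-\varphi_t(0)$, and suppose that $c>\Hb_K(p)$. Let $c_1:=\max\{c+1,M_{\ell+3}+3\}$ and define $\lambda\in(0,1)$ by
\begin{equation*}
c=(1-\lambda)\Hb_K(p)+\lambda c_1.
\end{equation*}
For $r>0$, set $Q:=B_r\times(-r,r)$ and
\begin{equation*}
\psi(x,t):=p\cdot x-c_1t-\frac{|x|^2+t^2}r,\qquad W(x,t):=p\cdot x-ct-\lambda\,\frac{|x|^2+t^2}r.
\end{equation*}
On $\partial Q$ we have $W\le p\cdot x-ct-\lambda r$ and $\varphi\ge p\cdot x-ct-Cr^2$. We fix $r$ so small that $\overline Q\subseteq\{t>t_0\}$, that $u^-\ge\varphi$ on $\overline Q$ and that
\begin{equation*}
W\le\varphi-5\eta\quad\text{on}\ \partial Q,\qquad\text{where}\ \eta:=\lambda r/10.
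\end{equation*}

In $Q$ we have $\psi_t\le-c_1+2$ and $|D\psi|\le\ell+3$. Thus $\psi$ is a subsolution of~\eqref{e.hj} once $2\ep\Lambda^2\le r$. With $w^\ep$ from Lemma~\ref{l.planes}, the function
\begin{equation*}
W^\ep:=(1-\lambda)w^\ep+\lambda\psi
\end{equation*}
is a subsolution in $Q$, and $|W^\ep-W|\le\eta$ on $\overline Q$. By compactness, $u^\ep\ge\varphi-\eta$ on $\overline Q$ for all small $\ep$. Hence $W^\ep+3\eta\le u^\ep$ on $\partial Q$, and Lemma~\ref{l.basic}(ii) gives
\begin{equation*}
u^\ep\ge W^\ep+3\eta\ge W+2\eta\qquad\text{in}\ Q.
\end{equation*}
It follows that $u^-(0)\ge2\eta$. This contradiction proves~\eqref{e.supersol}.

\emph{Step 3.} We prove the lower bound. For $T>t_0$ and $0<\kappa<1$, let
\begin{equation*}
\varphi(x,t):=U_\rho(x,t)-\kappa\Big((1+|x|^2)^{1/2}+R(t-t_0)+\frac1{T-t}\Big).
\end{equation*}
Then $|D\varphi|\le\ell+1$. By~\eqref{e.subgrad}, $\Hb_K$ is $R$-Lipschitz on $\overline B_{\ell+1}$, so~\eqref{e.Urho} implies that $\varphi_t+\Hb_K(D\varphi)<0$. Since $u^--U_\rho$ is bounded on $\Rd\times[t_0,T)$, the lower semicontinuous function $u^--\varphi$ attains its minimum over this set. By Step~2 it does so at time $t_0$, where it is at least $-C\rho$. Letting $\kappa\to0$ and $\rho\to0$, we obtain $u^-\ge U$. With Step~1, this shows that $u^\ep\to U$ locally uniformly.

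\emph{Step 4.} We identify the limit. If $g(x)=p\cdot x$ with $|p|\le\ell$ and $t_0=0$, then $U(x,t)=p\cdot x-t\Hb_K(p)$. Since $u^\ep$ does not depend on $\ell$ or $K$, the number
\begin{equation*}
\Hb(p):=\Hb_K(p)=-\lim_{\ep\to0}u^\ep(0,1)
\end{equation*}
is the same for all $\ell\ge\max\{1,|p|\}$ and all $K$ satisfying~\eqref{e.RK}. This defines a deterministic convex function $\Hb$ on $\Rd$. It satisfies~\eqref{e.bdd} by~\eqref{e.HKbounds}. It satisfies~\eqref{e.super} because $p\cdot x-(R'|p|-M_{R'})t$ is a supersolution of $\eqref{e.hj}_k$ whenever $k\ge R'$.

For a general $\ell$-Lipschitz $g$, the function $U$ is a subsolution of~\eqref{e.eff} by~\eqref{e.Urho} and stability. It is a supersolution by Step~2, since $U=u^-$ is $\ell$-Lipschitz in $x$. It is therefore the unique Lipschitz solution of~\eqref{e.eff} with datum $g$, which is given by the Hopf-Lax formula~\eqref{e.hopflax}.

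A uniformly continuous $g$ is a uniform limit of Lipschitz functions, and both $u^\ep$ and~\eqref{e.hopflax} depend on $g$ nonexpansively. The general case follows.
\end{proof}

\subsection{Quenched large deviations}
Suppose now that $A\ge\Lambda^{-1}I_d$. Let $b:\R^{d+1}\times\Omega\to\Rd$ be stationary, measurable in $\omega$ and continuous in $(x,t)$, and let it satisfy the same bounds~\eqref{e.sigma} as $\sigma$. For fixed $\omega$, consider the diffusion
\begin{equation*}
dX_t=b(X_t,t,\omega)\,dt+\sqrt2\,\sigma(X_t,t,\omega)\,d\mathsf W_t,
\end{equation*}
where $\mathsf W$ is a Brownian motion in $\R^n$. We write $P^\omega_{x,s}$ and $E^\omega_{x,s}$ for its law and expectation given $X_s=x$. When $A$ is a constant multiple of the identity, the associated equation is of the type treated in~\cite{KV}. For random walks, see~\cite{CDRRS}.

\begin{cor}\label{c.ldp}
There is a deterministic, convex, superlinear function $I:\Rd\to[0,\infty)$ such that, for $\Prob$-almost every $\omega$, the laws of $X_T/T$ under $P^\omega_{0,0}$ satisfy the large deviation principle as $T\to\infty$, with speed $T$ and rate function $I$.
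\end{cor}

\begin{proof}
Let $g$ be bounded and Lipschitz. For $t\ge-1$, set
\begin{equation*}
u^\ep(x,t):=-\ep\log E^\omega_{x/\ep,-t/\ep}\Big[\exp\big(-\ep^{-1}g(\ep X_{1/\ep})\big)\Big].
\end{equation*}
By Kolmogorov's backward equation, $u^\ep$ solves~\eqref{e.hj} with datum $g$ at time $-1$, diffusion matrix $A(x,-t)$ and Hamiltonian $A(x,-t)p\cdot p-b(x,-t)\cdot p$. These coefficients satisfy our hypotheses for the time-reversed action. Moreover, $u^\ep$ is the maximal solution. Indeed, if $w$ is a subsolution with $w(\cdot,-1)\le g$, then $e^{-w/\ep}$ is a nonnegative supersolution of the linear equation solved by $e^{-u^\ep/\ep}$, and comparison for that equation gives $w\le u^\ep$.

Let $I(y):=\Lb(-y)$. This function is finite, convex and superlinear, because $\Hb$ is. It is nonnegative because constants are solutions, so that $\Hb(0)=0$. Theorem~\ref{t.hom}, evaluated at $(x,t)=(0,0)$, shows that on a single event of full probability
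\begin{equation*}
\lim_{T\to\infty}-\frac1T\log E^\omega_{0,0}\big[e^{-Tg(X_T/T)}\big]=\inf_{\Rd}\,(g+I)
\end{equation*}
for all bounded Lipschitz $g$. For a rate function with compact sublevel sets, this implies the large deviation principle~\cite[Corollary~1.2.5]{DE}.
\end{proof}

\section{Hamiltonians of linear growth}\label{s.linear}

We finish by showing that~\eqref{e.super} cannot be replaced by coercivity. Consider
\begin{equation}\label{e.front}
u^\ep_t-\ep\nu\Delta u^\ep+a\big(\tfrac x\ep,\tfrac t\ep,\omega\big)|Du^\ep|=0\quad\text{in}\ \Rd\times(0,\infty),\qquad u^\ep(x,0)=x_1,
\end{equation}
where $\nu\ge0$ and $a$ is Lipschitz with values in $[1,2]$. This problem has a unique solution of linear growth, and it meets every hypothesis of Section~\ref{ss.hyp} except that~\eqref{e.super} is only guaranteed for $R\le1$. For $\nu=0$, it is known to homogenize if $a$ is periodic in space and stationary ergodic in time~\cite{JST2}.

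\begin{thm}\label{t.counter}
For every $d\ge1$ there is a space-time stationary ergodic field $a$, which is $1$-Lipschitz and takes values in $[1,2]$, such that for every $\nu\ge0$ the solution of~\eqref{e.front} satisfies, almost surely,
\begin{equation*}
\liminf_{\ep\to0}u^\ep(0,1)=-2\qquad\text{and}\qquad\limsup_{\ep\to0}u^\ep(0,1)=-1.
\end{equation*}
\end{thm}

The construction is an adaptation of Ziliotto's~\cite{Z} (see also~\cite{FFZ}), in which sparse segments of two kinds occur at all scales and the longer ones overwrite the shorter ones. For $\nu=0$ the phenomenon is closely related to the existence of stationary planar vector fields without an asymptotic direction~\cite{BL}.

\begin{proof}[{\bf Proof of Theorem~\ref{t.counter}}]
It is enough to treat $d=1$, since in general we may let $a$ depend only on $(x_1,t)$.

\emph{Step 1.} We construct the environment. For $k\ge1$, let $T_k:=16^{k^2}$ and $\rho_k:=T_k^{3/4}$. Let $c_k:=1$ for odd $k$ and $c_k:=2$ for even $k$. Let $\Pi_k$ be independent Poisson processes in $\R^2$ with intensities $T_k^{-2}$. Translations act ergodically on their joint law. Let $S_k$ be the union, over $(y,s)\in\Pi_k$, of the strips
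\begin{equation*}
\big\{(x,t):|t-s|\le T_k,\ |x-y-c_k(t-s)|\le\rho_k\big\}.
\end{equation*}
Define $\chi_k:=(1-\rho_k^{-1}\dist(\cdot,S_k))_+$ and
\begin{equation*}
a_0:=1,\qquad a_k:=(1-\chi_k)a_{k-1}+\chi_kc_k,\qquad a:=\limsup_{k\to\infty}a_k.
\end{equation*}
Then $a$ is stationary and $1\le a\le2$. Since $\Lip(a_k)\le\Lip(a_{k-1})+\rho_k^{-1}$, it is $1$-Lipschitz.

Let $D_k:=[-4T_k,4T_k]^2$. For $j>k$, the function $\chi_j$ vanishes on $D_k$ unless $\Pi_j$ has a point in a certain set of area at most $CT_j(\rho_j+T_k)$. This has probability at most $C(T_j^{-1/4}+T_k/T_j)$, which is summable over all pairs $j>k\ge1$. By the Borel-Cantelli lemma, almost surely,
\begin{equation}\label{e.strip}
a=c_k\quad\text{on}\ S_k\cap D_k\qquad\text{for all large}\ k.
\end{equation}

\emph{Step 2.} We represent the solution. Given $(x,T)$, let $X$ solve
\begin{equation*}
dX_r=-a(X_r,T-r)\,dr+\sqrt{2\nu}\,d\mathsf W_r,\qquad X_0=x,
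\end{equation*}
and, with $E$ denoting expectation over the Brownian motion $\mathsf W$, set
\begin{equation}\label{e.rep}
u(x,T):=E[X_T]=x-E\int_0^Ta(X_r,T-r)\,dr.
\end{equation}
Then $u$ solves $u_t-\nu u_{xx}+au_x=0$ with $u(x,0)=x$. By pathwise uniqueness, trajectories with different starting points do not cross, so $u$ is nondecreasing in $x$. Hence $u$ solves~\eqref{e.front} with $\ep=1$, and
\begin{equation*}
u^\ep(0,1)=\ep\,u(0,1/\ep)\in[-2,-1].
\end{equation*}

\emph{Step 3.} We evaluate $u$ at the end of a strip. Suppose that $k$ is large enough for~\eqref{e.strip}, and that $\Pi_k$ has a point $(y,s)$ with $0\le s\le T_k$ for which $z:=y+c_k(T_k-s)$ satisfies $|z|\le T_k$. Then $a(x,T_k-r)=c_k$ whenever $0\le r\le T_k$ and $|x-z+c_kr|\le\rho_k$. Take $(x,T)=(z,T_k)$ in Step~2. On the event that $\sqrt{2\nu}\,|\mathsf W_r|\le\rho_k$ for all $r\le T_k$, we have $X_r=z-c_kr+\sqrt{2\nu}\,\mathsf W_r$, and the integrand in~\eqref{e.rep} equals $c_k$. By Doob's inequality, the complementary event has probability at most $2\nu T_k/\rho_k^2=2\nu T_k^{-1/2}$. Therefore
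\begin{equation}\label{e.endstrip}
|u(z,T_k)-z+c_kT_k|\le2\nu T_k^{1/2}.
\end{equation}

\emph{Step 4.} We conclude. Fix a rational $\delta\in(0,1)$. Let $F_k$ be the event that $\Pi_k$ has a point as in Step~3, with $z\in[-\delta T_k,0]$ if $k$ is odd and $z\in[0,\delta T_k]$ if $k$ is even. These events are independent and have probability $1-e^{-\delta}$. Almost surely, they occur for infinitely many odd $k$ and infinitely many even $k$. For large odd $k$ of this kind,~\eqref{e.endstrip} and monotonicity give
\begin{equation*}
u(0,T_k)\ge u(z,T_k)\ge-(1+\delta)T_k-2\nu T_k^{1/2},
\end{equation*}
and for large even $k$ they give
\begin{equation*}
u(0,T_k)\le u(z,T_k)\le-(2-\delta)T_k+2\nu T_k^{1/2}.
\end{equation*}
We divide by $T_k$, let $k\to\infty$ along these two sequences, and then let $\delta\to0$.
\end{proof}

\end{document}
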